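\documentclass[twoside,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The gluon density in the proton from a ratio of deep-inelastic
dijet cross sections in which $\alpha_s$ and soft radiation cancel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation is derived which gives the gluon density in the proton, point by
point, as the structure function $F_2$ times a ratio of dijet cross sections in
deep-inelastic scattering. Three azimuthal weights separate boson-gluon fusion
from QCD-Compton scattering without jet tagging. The two processes are compared
at kinematic points related by crossing, with a jet veto that is symmetric in
the three hard partons. At leading power in the veto, the overall factor
$\alpha_s$, the Sudakov factors and the soft function then cancel to all orders,
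apart from terms proportional to the sum of the quark charges, which start at
NNLO. The NLO correction is obtained in closed form. Neither a parametrisation
nor an evolution of the parton densities is required, and $\alpha_s$ enters only
through the corrections. No data are analysed.
\end{abstract}

\section{INTRODUCTION}

Deep-inelastic scattering (DIS) is sensitive to the gluon density $g$ through
the product $\alpha_s\,g$. This holds for scaling violations, for $F_L$ and for
jet production. The H1 determination from dijet cross sections \cite{wobisch}
therefore had to import $\alpha_s(M_Z)=0.119\pm0.005$. It also had to fit the
quark densities, which account for the QCD-Compton contribution.

Jet cross sections have since been calculated at next-to-next-to-leading order
(NNLO) \cite{cgn} and used in joint fits of $\alpha_s$ and the parton densities
\cite{nnlofits}. These fits separate $g$ from $\alpha_s$ with the help of a
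parametrisation and of DGLAP evolution, and they correct for hadronisation with
models. Expressing $g$ through structure functions \cite{physbasis} removes the
parametrisation but leaves a factor $1/\alpha_s$. Tagging the incoming gluon
through jet substructure \cite{caletti} reduces the quark background, but the
tagging efficiency has to be resummed and corrected for hadronisation.

Here we construct a jet observable that equals the gluon-to-quark ratio itself,
up to corrections without large logarithms. We use two known tools. One is the
azimuthal distribution of the jets \cite{azimuth}, which differs between the
partonic processes and has been measured by ZEUS \cite{zeus}. The other is
$N$-jettiness \cite{njet}. To our knowledge the pointwise separation of the
processes (\ref{eq:weights}), the ratio identity (\ref{eq:main}) and its NLO
form (\ref{eq:nlo}) are new.

\section{JET CROSS SECTIONS}

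We consider unpolarised scattering by photon exchange, with $n_f$ massless
flavours and after QED corrections. The lepton momenta are $k$ and $k'$, the
proton momentum is $P$, and $q=k-k'$, $Q^2$, $x_{\rm Bj}$, $y$ are defined as
usual. We write $a_s=\alpha_s/2\pi$ and $e^2=\sum_f e_f^2$.

Two jets are found in the Breit frame by an infrared safe algorithm with
four-vector recombination. Each event is entered with both labellings of the
jets. The angle $\phi$ is the azimuth of jet 1 relative to the lepton plane. The
jet pseudorapidities, counted positive along the proton, define
\begin{equation}
\frac{1-x}{x}=e^{\eta_1+\eta_2},\qquad \frac{z}{1-z}=e^{\eta_2-\eta_1},\qquad
\xi=\frac{x_{\rm Bj}}{x}.
\end{equation}
These variables fix a lowest-order configuration $p_0+q=p_1+p_2$ with
$p_0=\xi P$. Its invariants $s_{ij}=2p_i\cdot p_j$ are
\begin{equation}
s_{01}=\frac{z}{x}Q^2,\qquad s_{02}=\frac{1-z}{x}Q^2,\qquad
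s_{12}=\frac{1-x}{x}Q^2 .
\end{equation}
All hard scales are taken to be of the same order. Throughout, $(c,i,j)$ denotes
a permutation of $(0,1,2)$. Process $c$ is the one in which leg $c$ is the
gluon. Thus $c=0$ is boson-gluon fusion and $c=1,2$ are the QCD-Compton
processes.

Let $n_0,n_1,n_2$ be light-like vectors along the proton and the two jets. We
fix their lengths by the symmetric condition
\begin{equation}
n_0\cdot n_1=n_0\cdot n_2=n_1\cdot n_2=2 . \label{eq:gram}
\end{equation}
For the lowest-order configuration $p_c=Q_cn_c/2$, where
$Q_c^2=s_{ci}s_{cj}/s_{ij}$. Further radiation is vetoed by giving each event
the weight
\begin{equation}
e^{-\nu{\cal T}},\qquad {\cal T}=\sum_{{\rm hadrons}\ h}\ \min_c\, n_c\cdot p_h,
\qquad \nu Q_c\gg1 .
\end{equation}
The weighted cross section
$2\pi\,{\rm d}\sigma/({\rm d}x_{\rm Bj}{\rm d}Q^2{\rm d}x\,{\rm d}z\,{\rm d}\phi)$
is called $\sigma(\phi)$, and $\av{\dots}$ denotes the average over $\phi$.

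We take as input the leading-power factorisation formula for $N$-jettiness
\cite{njet}, with one hadron beam as in \cite{disjet}. The weight
$e^{-\nu{\cal T}}$ turns its convolutions into products:
\begin{align}
\sigma(\phi)&=\frac{\alpha^2y^2}{x}\sum_c H_c(\phi)\,X_c,\qquad
X_c=\frac{\alpha_s(\mu)\,\Phi_c}{s_{ci}\,s_{cj}},\label{eq:fact}\\
\Phi_0&=e^2\,B_g(\xi,Q_0)\,J_q(Q_1)\,J_q(Q_2)\,S_0,\nonumber\\
\Phi_2&=C_F\,B_q(\xi,Q_0)\,J_q(Q_1)\,J_g(Q_2)\,S_2 .\nonumber
\end{align}
The factor $\Phi_1$ follows from $\Phi_2$ by exchanging the jets. The inclusive
beam and jet functions $B$ and $J$ are Laplace transformed in the virtuality,
with conjugate variable $\nu/Q_c$. Their natural scales are
\begin{equation}
\mu_c^2=Q_c\,e^{-\gamma_E}/\nu .
\end{equation}
At lowest order $J=1$, $B_g=g$ and $B_q=\sum_fe_f^2(q_f+\bar q_f)$. The soft
functions $S_c$ are numbers, since a $q\bar qg$ system has only one colour
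singlet. All factors are renormalised in the $\overline{\rm MS}$ scheme at a
common scale $\mu$. The corrections to (\ref{eq:fact}) vanish as a power of
$1/(\nu Q_c)$.

We omit hard amplitudes in which the photon couples to a closed quark loop.
These are proportional to $\sum_fe_f$ and first contribute at relative order
$\alpha_s^2$. They do not affect the NLO result, and our all-order statements
refer to the remaining terms.

Only the hard functions $H_c$ depend on $\phi$, because the other factors do not
involve the leptons. At lowest order \cite{azimuth}
\begin{equation}
H_c=\A_i+\A_j,\qquad
\A_n=\frac{4}{Q^4}\left[(k\cdot p_n)^2+(k'\cdot p_n)^2\right].
\end{equation}
Evaluating the scalar products in the Breit frame gives
\begin{align}
\A_0&=\frac{1+\chi^2}{2x^2},\nonumber\\
\A_1&=\tfrac12\left[(\chi\varepsilon_1-b\cos\phi)^2+(1-x-z)^2/x^2\right],\\
\A_2&=\tfrac12\left[(\chi\varepsilon_2+b\cos\phi)^2+(z-x)^2/x^2\right],\nonumber
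\end{align}
with
\begin{align*}
&\chi=\frac{2-y}{y},\qquad b^2=\frac{16(1-y)\,z(1-z)(1-x)}{x\,y^2},\\
&\varepsilon_1=z+\frac{(1-x)(1-z)}{x},\qquad \varepsilon_2=\frac1x-\varepsilon_1 .
\end{align*}

There are three processes and three harmonics, so we can look for weights that
isolate each process. Define
\begin{align}
\omega_1&=\frac{8x\varepsilon_2}{b^2}\cos2\phi-\frac{2x}{\chi b}\cos\phi,\qquad
\omega_2=\frac{8x\varepsilon_1}{b^2}\cos2\phi+\frac{2x}{\chi b}\cos\phi,\nonumber\\
\omega_0&=\bigl(1-\av{\A_1}\,\omega_1-\av{\A_2}\,\omega_2\bigr)/\A_0,\qquad
w_c=\tfrac12(\omega_i+\omega_j-\omega_c).\label{eq:weights}
\end{align}
We find $\av{\omega_1\A_1}=x\varepsilon_2+x\varepsilon_1=1$,
$\av{\omega_1\A_2}=x\varepsilon_2-x\varepsilon_2=0$ and $\av{\omega_1\A_0}=0$.
The same steps apply to $\omega_2$, and $\omega_0$ is constructed to complete
the dual basis, $\av{\omega_m\A_n}=\delta_{mn}$. It follows that
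\begin{equation}
\av{w_c\A_n}=\tfrac12-\delta_{cn},\qquad
\av{w_c}=\lambda x^2\left(\tfrac12-\delta_{c0}\right),\qquad
\lambda=\frac{y^2}{1+(1-y)^2},\label{eq:rule}
\end{equation}
where we used $\lambda x^2\A_0=1$. In particular $\av{w_cH_d}=\delta_{cd}$ at
lowest order, for all $0<x,y,z<1$.

The quantities to be measured are
\begin{equation}
Y_c=\frac{x}{\alpha^2y^2}\av{w_c\,\sigma}=\sum_dM_{cd}X_d,\qquad
M_{cd}=\av{w_cH_d}=\delta_{cd}+O(\alpha_s).\label{eq:Y}
\end{equation}
If $\mu$ is of the order of the hard scales, the matrix $M$ contains no large
logarithms and can be inverted order by order. Each $X_c$ is thus obtained
without any knowledge of the quark densities or of the properties of quark and
gluon jets.

\section{QCD ANALYSIS}

\subsection{Soft radiation}

We first show that the choice (\ref{eq:gram}) makes the soft function the same
for all processes and all kinematic points. The function $S_c$ is the squared
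amplitude for radiation from three Wilson lines along $n_0,n_1,n_2$, summed over
final states with the weight $e^{-\nu{\cal T}}$.

(i) Take two triples of future light-like vectors that obey (\ref{eq:gram}). The
linear map between them is an isometry of their three-dimensional spans. It
extends to a proper orthochronous Lorentz transformation if the sign in the
orthogonal direction is chosen suitably. Hence $S_c$ does not depend on the
kinematics. A rescaling argument of this type was used for two lines in
\cite{disjet}. Since ${\cal T}$ is symmetric in the $n_c$, the same argument
allows us to permute the lines. Up to charge conjugation, the $S_c$ can
therefore differ only in which line is incoming.

(ii) A single incoming line can be replaced by an outgoing one. This was shown
through order $\alpha_s^2$ in \cite{kll}, which is sufficient for NNLO. The
following argument covers any order.

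Let line 0 run from $\kappa\infty\,n_0$ to the origin. The value $\kappa=-1$
describes the incoming parton and $\kappa=+1$ its outgoing antiparticle. The
vertices of the line lie at $x_a=\kappa\tau_an_0$ with $0<\tau_1<\dots<\tau_m$.
The measure is $\prod_a(-\kappa\,{\rm d}\tau_a)$, and the colour ordering is the
same for both signs.

Consider a diagram in Feynman gauge and dimensional regularisation, with
outgoing momenta $k_r$. Fix the Schwinger parameters $\beta$ of the propagators,
whose phases are $\exp[-i(\Delta x)^2/4\beta]$, and the positions of all
vertices on the Wilson lines. The integral over the remaining vertices is
Gaussian. Its dependence on the fixed positions is a polynomial times
\begin{equation}
\exp i\Bigl[-\sum_{a<a'}G_{aa'}(x_a-x_{a'})^2+\sum_{r,a}\pi_{ra}\,k_r\cdot x_a\Bigr].
\end{equation}
Here $G_{aa'}$ and $\pi_{ra}$ are the effective conductances and harmonic
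measures of a network with conductances $1/4\beta$. By the maximum principle
they are non-negative. They are positive if the two objects concerned are joined
by propagators.

Two points on line 0 have $(x_a-x_{a'})^2=0$. For a point $x_{a'}=\tau'n_j$ on a
jet line, $-(x_a-x_{a'})^2=4\kappa\tau_a\tau'$. Also $k_r\cdot n_0>0$. Line 0
therefore contributes the phase $\exp(i\kappa\sum_a\tau_a\Omega_a)$ with
$\Omega_a\ge0$. If some $\Omega_a$ is zero, the corresponding connected piece of
the diagram is attached to line 0 alone. That piece is a Lorentz scalar built
from $n_0$ and vanishes because $n_0^2=0$. We may thus assume all $\Omega_a>0$.

In terms of the differences $\delta_a=\tau_a-\tau_{a-1}$, with $\tau_0=0$, the
integral along line 0 is a sum of products of the factors
\begin{equation}
\int_0^\infty\kappa\,{\rm d}\delta\;(\kappa\delta)^p\,e^{i\kappa\delta\Omega-0^+\delta}
=p!\left(\frac i\Omega\right)^{p+1},
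\end{equation}
where $\Omega>0$ is a partial sum of the $\Omega_a$. These factors do not depend
on $\kappa$. The two amplitudes have the same parametric representation, and so
$S_0=S_1=S_2$ to all orders.

Step (ii) is perturbative, whereas step (i) uses only Lorentz invariance. Any
non-perturbative difference between $S_0$ and $S_2$ is therefore a single factor
that depends on $\nu$ alone. It could change the normalisation of the gluon
density obtained below, but not its shape.

\subsection{Crossed kinematics}

To a kinematic point we assign a partner, marked by an asterisk, by exchanging
$s_{01}$ and $s_{12}$ at fixed $s_{02}$. Since $Q^2=s_{01}+s_{02}-s_{12}$,
\begin{equation}
Q^{*2}=\frac{2-x-2z}{x}\,Q^2,\qquad x^*=\frac{2-x-2z}{2-x-z},\qquad
z^*=\frac{1-x}{2-x-z}.
\end{equation}
The partner is physical for $z<1-x/2$. This can always be arranged by labelling
the jets such that $z\le1/2$. Its value of $x_{\rm Bj}$, and hence $\xi^*$, can
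be chosen freely within the accessible range. A point with $z=1-x$ can serve as
its own partner. This condition means $\eta_1=0$: one jet is perpendicular to
the photon in the Breit frame.

The exchange gives $(Q_0^*,Q_1^*,Q_2^*)=(Q_2,Q_1,Q_0)$ and
$s_{02}^*s_{12}^*=s_{01}s_{02}$. We now divide boson-gluon fusion at the first
point by QCD-Compton scattering at the partner, with the same $\nu$ and $\mu$.
The coupling, the denominators, the factor $J_q(Q_1)$ and the soft function drop
out of (\ref{eq:fact}). What remains is
\begin{equation}
\boxed{\ \frac{(M^{-1}Y)_0}{(M^{*-1}Y^*)_2}=\frac{e^2}{C_F}\,\frac{\cal G}{\cal Q},
\qquad {\cal G}=\frac{B_g(\xi,Q_0)}{J_g(Q_0)},\qquad
{\cal Q}=\frac{B_q(\xi^*,Q_2)}{J_q(Q_2)}.\ }\label{eq:main}
\end{equation}

The beam and jet functions of a given parton have the same anomalous dimension
to all orders \cite{beam}. Both $\cal G$ and $\cal Q$ are therefore independent
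of $\mu$. We may evaluate $\cal G$ at $\mu_0$ and $\cal Q$ at $\mu_2$. There
they equal the $\overline{\rm MS}$ parton densities, up to a series in
$\alpha_s$ without logarithms of $\nu$ and up to terms of order
$\Lambda^2/\mu_c^2$ \cite{beam}. The matrices $M$ and $M^*$ are evaluated at the
hard scale. No evolution factor connects these scales, so the Sudakov logarithms
have cancelled to all orders.

\subsection{Next-to-leading order}

The matrix $M$ requires the one-loop $\gamma^*q\bar qg$ amplitudes, which we
take from Appendix IV of \cite{bdk}. With all momenta outgoing, the invariants
in units of $q^2$ are
\begin{equation}
y_{01}=z/x,\qquad y_{02}=(1-z)/x,\qquad y_{12}=-(1-x)/x .
\end{equation}
For process $c$ we set $u=y_{ic}$, $v=y_{jc}$ and $t=y_{ij}=1-u-v$, and write
$\bar u=1-u$, $\bar v=1-v$. The loop functions are
\begin{align}
&L_0(r)=\frac{\ln r}{1-r},\qquad L_1(r)=\frac{L_0(r)+1}{1-r},\nonumber\\
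&{\rm Ls}(r,r')={\rm Li}_2(1-r)+{\rm Li}_2(1-r')+\ln r\ln r'-\frac{\pi^2}6 .
\end{align}

Consider the helicities $i^+,c^+,j^-,\ell^-,\bar\ell^+$, for which the tree
amplitude is proportional to $\av{j\ell}^2$. In this paragraph and the next,
angular brackets around two labels are spinor products. We introduce
\begin{equation}
\varrho=u\,\frac{\av{i\ell}\av{jc}}{\av{ic}\av{j\ell}} .
\end{equation}
The Schouten identity and momentum conservation give
\begin{equation}
u\frac{\av{ij}\av{c\ell}}{\av{ic}\av{j\ell}}=u-\varrho,\quad
\frac{\av{ji}[i\bar\ell]\av{\bar\ell\ell}}{q^2\av{j\ell}}=\varrho-\bar v,\quad
\frac{\av{jc}[c\bar\ell]\av{\ell\bar\ell}}{q^2\av{j\ell}}=\varrho+v .
\label{eq:spinor}
\end{equation}
We also use $L_0(1/r)=rL_0(r)$ and $L_1(1/r)=-r^2L_1(r)-r$. The subtracted
one-loop amplitude divided by the tree amplitude then becomes
$\frac12a_s(D_c+f_0+f_1\varrho+f_2\varrho^2)$. The coefficients are
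$f_n=N_cf_n^{\rm L}-f_n^{\rm S}/N_c$ with
\begin{align}
f_0^{\rm L}&=\tfrac12v-{\rm Ls}(u,v),\qquad f_1^{\rm L}=1+2L_0(v),\qquad
f_2^{\rm L}=-\tfrac12L_1(v),\nonumber\\
f_0^{\rm S}&=uvL_1(t)-\tfrac12v-{\rm Ls}(t,u)-{\rm Ls}(t,v),\nonumber\\
f_1^{\rm S}&=\frac2u{\rm Ls}(t,v)+2L_0(v)+L_0(t)+(u-v)L_1(t),\label{eq:f}\\
f_2^{\rm S}&=-\frac{{\rm Ls}(t,v)}{u^2}-\frac{L_0(v)+L_0(t)}{u}
-\tfrac12L_1(v)-L_1(t).\nonumber
\end{align}
In annihilation kinematics, averaging over the lepton direction amounts to
$\varrho\to uv/\bar u$. With this replacement (\ref{eq:f}) reproduces the
virtual correction of \cite{ert}.

The imaginary part of $\varrho$ is odd in $\phi$ and is removed by the weights.
From here on we therefore need only the real parts of $f_n$ and $D_c$. Up to a
constant common to all processes,
\begin{align}
D_c={}&-\frac{N_c}2\left(\ln^2\frac{s_{ic}}{\mu^2}+\ln^2\frac{s_{jc}}{\mu^2}\right)
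+\frac1{2N_c}\ln^2\frac{s_{ij}}{\mu^2}+3C_F\ln\frac{Q^2}{\mu^2}\nonumber\\
&+\frac{\pi^2}2\left[N_c(1-\delta_{c0})-\frac{\delta_{c0}}{N_c}\right].\label{eq:D}
\end{align}
To form the interference, let $l_n=-2p_n\cdot p_\ell/q^2$, so that
$l_i+l_j+l_c=1$. The squared tree amplitude is proportional to $l_j^2$. From the
definition of $\varrho$ and (\ref{eq:spinor}) we have $|\varrho|^2=uv\,l_i/l_j$
and $|u-\varrho|^2=ut\,l_c/l_j$. Hence
\begin{equation}
2l_j\,{\rm Re}\,\varrho=\bar v\,l_j+\bar u\,l_i-t,\qquad
{\rm Re}\,\varrho^2=2({\rm Re}\,\varrho)^2-|\varrho|^2 .
\end{equation}
The opposite lepton helicity replaces $l_n$ by $l_n'$, with $l_i+l_i'=\bar v$,
$l_j+l_j'=\bar u$ and $l_n^2+l_n'^2=\A_n$. Squaring $l_c=1-l_i-l_j$ gives
$l_il_j+l_i'l_j'=t+\Delta/2$, where $\Delta=\A_c-\A_i-\A_j$. The sums of
$l_j^2\,{\rm Re}\,\varrho$ and $l_j^2\,{\rm Re}\,\varrho^2$ over the lepton
helicity are then
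\begin{equation}
E_1=\tfrac12\bar v\A_j+\tfrac14\bar u\Delta,\qquad
E_2=\tfrac12\left(\bar v^2\A_j+\bar u^2\A_i+t\Delta\right)-2tuv .
\end{equation}
The remaining helicities follow from parity and from $i\leftrightarrow j$, which
exchanges $u$ and $v$. We obtain
\begin{align}
H_c&=(1+a_sD_c)(\A_i+\A_j)+a_sh_c,\nonumber\\
h_c&=f_0\A_j+f_1E_1+f_2E_2+(i\leftrightarrow j).\label{eq:h}
\end{align}

Each $h_d$ is a linear combination of $\A_0,\A_1,\A_2$ and 1. The coefficients
$m_{cd}=\av{w_ch_d}$ can therefore be read off with (\ref{eq:rule}), without
further integration. The left-hand side of (\ref{eq:main}) becomes
$R\,(1+a_s\delta)$, with
\begin{align}
R&=Y_0/Y_2^*,\nonumber\\
\delta&=4\ln\frac{Q^{*2}}{Q^2}+\frac{5\pi^2}3
+\sum_d\left(m^*_{2d}\frac{Y^*_d}{Y^*_2}-m_{0d}\frac{Y_d}{Y_0}\right).\label{eq:delta}
\end{align}
The first two terms are $D_2^*-D_0$ for $N_c=3$. The scale $\mu$ has cancelled
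in this difference, as (\ref{eq:main}) requires.

As an example take $x=z=1/2$ as its own partner, where $Y_1=Y_2$. With
$\bar\lambda=1-\lambda$, eqs.~(\ref{eq:f}) and (\ref{eq:h}) give
\begin{align*}
m_{20}&=-\bar\lambda\left(\tfrac14+\tfrac{\pi^2}{72}\right),&
m_{00}&=2+\tfrac{7\pi^2}{12}-m_{20},\\
m_{01}+m_{02}&=-\tfrac56-\tfrac{\pi^2}6-\bar\lambda\tfrac{\pi^2}{72},&
m_{21}+m_{22}&=\tfrac83-\tfrac{2\pi^2}9+\bar\lambda\tfrac{\pi^2}{72}.
\end{align*}

We turn to the right-hand side of (\ref{eq:main}). At their natural scales the
jet functions are \cite{jetfn}
\begin{equation}
J_q=1+a_sC_F\left(\tfrac72-\tfrac{\pi^2}3\right),\qquad
J_g=1+a_s\left[C_A\left(\tfrac{67}{18}-\tfrac{\pi^2}3\right)-\tfrac59n_f\right].
\end{equation}
In the one-loop beam functions \cite{beam}, the Laplace transform cancels the
term $-\frac{\pi^2}{6}\delta(1-\zeta)$ of the matching coefficients, where
$\zeta$ is the momentum fraction. We eliminate the quark densities in $B_q$ in
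favour of $F(\xi)=F_2(\xi,\mu_2^2)/\xi$, using the $\overline{\rm MS}$
coefficient functions of $F_2$ \cite{bbdm}. This gives
\begin{align}
{\cal G}&=g+a_s\,(K_{gg}\otimes g+K_{gq}\otimes q_S),\nonumber\\
{\cal Q}&=F+a_s\,(K_{qq}\otimes F+e^2K_{qg}\otimes g),
\end{align}
where $q_S=\sum_f(q_f+\bar q_f)$, $\otimes$ is the Mellin convolution, and
\begin{align}
K_{gg}&=2C_A\frac{(1-\zeta+\zeta^2)^2}{\zeta}
\left[\left(\frac{\ln(1-\zeta)}{1-\zeta}\right)_+-\frac{\ln\zeta}{1-\zeta}\right]\nonumber\\
&\quad-\left[C_A\left(\tfrac{67}{18}-\tfrac{\pi^2}3\right)-\tfrac59n_f\right]\delta(1-\zeta),\nonumber\\
K_{gq}&=C_F\left[\frac{1+(1-\zeta)^2}{\zeta}\ln\frac{1-\zeta}{\zeta}+\zeta\right],\\
K_{qq}&=C_F\left[\frac{3}{2(1-\zeta)_+}-2-3\zeta
+\left(1+\tfrac{2\pi^2}3\right)\delta(1-\zeta)\right],\nonumber\\
K_{qg}&=1-6\zeta(1-\zeta).\nonumber
\end{align}

\subsection{The gluon density}

Solving (\ref{eq:main}) for $g$ at the scale $\mu_0$, we find at lowest order
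\begin{equation}
g^{(0)}(\xi)=\frac{4}{3e^2}\,R\,\frac{F_2(\xi^*,\mu_2^2)}{\xi^*},\label{eq:lo}
\end{equation}
and at NLO
\begin{align}
g(\xi,\mu_0)={}&g^{(0)}(\xi)\left[1+a_s(\mu)\,\delta
+a_s(\mu_2)\frac{(K_{qq}\otimes F+e^2K_{qg}\otimes g^{(0)})(\xi^*)}{F(\xi^*)}\right]\nonumber\\
&-a_s(\mu_0)\,(K_{gg}\otimes g^{(0)}+K_{gq}\otimes q_S)(\xi).\label{eq:nlo}
\end{align}
The neglected orders in $\alpha_s$ are not enhanced by logarithms of the veto.
For one jet at $\eta_1=0$ the leading term is simply
$\xi g=\frac{4}{3e^2}R\,F_2(\xi)$, at the scale
$\mu_0^2=Qe^{-\gamma_E}/\nu$.

Equation (\ref{eq:lo}) contains measured cross sections only. The coupling, the
singlet density $q_S$ and the densities at larger momentum fractions enter only
the correction in (\ref{eq:nlo}), where lowest-order values suffice. An error
$\Delta\alpha_s$ thus changes $g$ by a fraction of order $\Delta\alpha_s$. In a
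determination from the jet rate or from $F_L$ the change is of order
$\Delta\alpha_s/\alpha_s$. The luminosity cancels in $R$. A uniform
miscalibration of the hadron momenta leaves $x$, $z$ and $\phi$ unchanged and
only rescales $\nu$. The extension of (\ref{eq:nlo}) to NNLO needs the published
two-loop hard, beam and jet functions \cite{gg,beam,jetfn} and the omitted
$\sum_fe_f$ terms. We have not carried it out.

The method has two costs. First, (\ref{eq:main}) holds at leading power in the
veto. We have not calculated the power corrections, which the weights can
amplify. They have to be controlled by increasing $\nu$ while $\mu_0$ and
$\mu_2$ stay perturbative.

Second, the azimuthal separation needs many events. At $x=z=1/2$ and small $y$,
boson-gluon fusion is distributed as $3+\cos2\phi$ and the two Compton processes
together as $11+\cos2\phi$. If a fraction $f$ of the events is gluon-induced,
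the mean of $\cos2\phi$ is $\frac1{22}+\frac4{33}f$, with a variance below
$1/2$ per event. For $n$ effective events this gives
$\Delta f\simeq5.8/\sqrt n$, and $\Delta R/R\simeq23/\sqrt n$ at $f=1/2$. A 3\%
measurement then takes about $6\times10^5$ events. For comparison, the sample of
\cite{zeus} contained 3262 dijet events in $38.6\,{\rm pb}^{-1}$.

The result therefore does not improve the present numerical precision of the
gluon density, and it calls for luminosities well above those of HERA. What it
adds to \cite{wobisch,nnlofits,physbasis} is a determination of $g$ that is
independent of $\alpha_s$ at leading order, needs no parametrisation, evolution
or model of soft radiation, and is given at NLO by the explicit formula
(\ref{eq:nlo}).

\end{document}
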